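\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{setspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Loss}{\mathcal{L}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Var}{\operatorname{Var}}

\title{Optimal Decision Mechanisms for Committees that Coordinate:\\ Letting the Jury Decide}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\onehalfspacing
\maketitle

\begin{abstract}
A principal chooses between two alternatives with the help of a committee whose members share a bias. If she can select the equilibrium, she is known to gain from keeping the members apart and overruling them when they agree too much. We ask which mechanism is optimal if the members, who cannot exchange information, play the equilibrium that they all prefer.

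With normal signals, no mechanism improves on both delegating the decision and ignoring the committee. In the Condorcet jury model this holds for every jury size and every bias toward conviction if the jurors weakly favor conviction under the prior. Otherwise it holds above an explicit jury size. With a normal state and linear payoffs it holds without restriction.

For bounded log-likelihood ratios with a density, delegation is asymptotically optimal for every bias if and only if the Chernoff parameter of the signals is at most $3/4$. For arbitrary signals, a large committee's loss under delegation can be reduced by at most a factor that does not depend on the bias.
\end{abstract}

\section{Introduction}

A court that acquits whenever all of its judges vote to convict has a weakness. The judges can agree, before they hear any evidence, that one of them will always vote to acquit. The agreement requires no exchange of information and no enforcement.

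This weakness matters because rules of this kind are what mechanism design currently recommends. \citet{KW} consider the Condorcet jury model with jurors who are more willing to convict than the lawmaker. They show that an optimal mechanism convicts on an interval of vote counts, in line with the Talmudic rule against unanimous convictions. \citet{BQSS} obtain a similar rule for a large population of biased senders. In both papers, a penalty for excessive agreement keeps each agent truthful as long as the others are.

But agents with a common bias have common interests. The strategy profile that is best for them is always an equilibrium \citep{McL}, and it need not be the truthful one. What should the principal do if the committee plays this equilibrium? \citet{AB} show that if she is confined to threshold voting rules, then she gains nothing from preventing the agents from deliberating. They also give examples in which she does gain by using other rules. We study the problem without any restriction on the mechanism.

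Our main result is that with normal signals the principal can do no better than delegate the decision or ignore the committee. Theorem \ref{th:normal} proves this in the Condorcet model. It covers every committee size and every bias if the jurors weakly favor conviction under the prior, and all committees above an explicit size otherwise. Theorem \ref{th:linear} proves it for a normal state and linear payoffs, for all parameters and any correlation between the signals. In these environments, the agents' ability to choose an equilibrium costs the principal exactly as much as their ability to pool all their information would.

Here is a numerical example. Guilt and innocence are equally likely. Two jurors observe normal signals with variance $1$, and with mean $1/2$ if the defendant is guilty and $-1/2$ if he is innocent. Acquittal yields $0$ and convicting the guilty yields $1$. Convicting the innocent costs the lawmaker $1.5$ and the jurors about $0.098$. If the decision is delegated, the guilty are convicted with probability $0.99$ and the innocent with probability $0.83$. The lawmaker would rather acquit everybody. Now suppose that she convicts when exactly one juror votes for conviction. It is an equilibrium for each juror to cast this vote when his signal exceeds $0.55$. The two probabilities become $0.50$ and $0.25$, and the lawmaker's payoff is positive. The jurors, however, almost double their payoff if one of them always votes to convict and the other always votes to acquit. Theorem \ref{th:normal} says that the rule cannot be repaired. In no mechanism does the jurors' preferred equilibrium give the lawmaker a positive payoff.

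Why are agents who cannot communicate so powerful? Suppose that each agent scales his signal down and adds a number that was agreed in advance. If these numbers are drawn suitably, the disagreement among the reports has exactly its truthful distribution, while their average has been shrunk toward any point that the agents like. This is far less than a deliberating committee can do. We show, by means of a maximum principle, that it is nevertheless enough.

We then turn to general signals and large committees. Errors become rare under delegation, so we compare losses by their ratio. If log-likelihood ratios have a density, the answer is governed by the Chernoff parameter $\lambda\in(0,1)$, which equals $1/2$ for signals that treat the two states symmetrically. Theorem \ref{th:large} shows that delegation is asymptotically optimal for every bias if $\lambda\le 3/4$, and that for bounded log-likelihood ratios this condition is also necessary. Theorem \ref{th:bounded} covers all signals, including the binary ones of \citet{KW}. It shows that the factor by which the principal can improve on delegation stays bounded as the bias grows. With binary signals this factor is unbounded if she selects the equilibrium.

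\section{Related Literature}

Strategic voting in the Condorcet model was analyzed by \citet{ASB} and \citet{FP}, and with continuous signals by \citet{DM}. We take the design problem and the preferences from \citet{KW}. \citet{Wol} and \citet{BQSS} also study how to elicit information from experts with a common bias. Theorem \ref{th:linear} uses the payoffs of the latter paper. Its authors impose individual incentive constraints, and they report that with continuous signals delegation is optimal if the bias is not too large and the senders are not too many.

The closest paper is \citet{AB}, whose equilibrium selection we adopt. It rests on the observation of \citet{McL} mentioned above. Their theorem restricts the voting rule, and their examples show that some restriction is needed. We restrict the information structure instead and allow all mechanisms. \citet{GY} study voting rules when the agents can deliberate. \citet{HSTX} study coalitional deviations under majority rule.

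The proof of Theorem \ref{th:normal} uses a two-point maximum principle. This technique is the analytic form of coupling by reflection; see \citet{LR} and \citet{AC}. Our estimates for large committees use the change of measure of \citet{Che} and \citet{BR}.

\section{Model}

There are $n\ge2$ agents and a principal. The decision is $A$ (convict) or $B$ (acquit), and the state is $\alpha$ (guilty) or $\beta$ (innocent). Given the state $\omega$, the agents observe independent signals $s_1,\dots,s_n$ with law $P_\omega$ on a standard Borel space. The laws $P_\alpha$ and $P_\beta$ are distinct and mutually absolutely continuous. We also write $P_\omega$ and $E_\omega$ for probabilities and expectations over signal profiles. Let
\[
\ell=\log\frac{dP_\alpha}{dP_\beta},\qquad S=\sum_{i=1}^n\ell(s_i).
\]

Everybody prefers $A$ in state $\alpha$ and $B$ in state $\beta$. The agents prefer $A$ when the odds of $\alpha$ exceed their threshold of doubt $t_J>0$. The principal's threshold is $t_P>t_J$. Put
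\[
t=t_J\frac{\Pr(\beta)}{\Pr(\alpha)},\qquad R=\frac{t_P}{t_J}>1 .
\]
We call $R$ the \emph{bias}. The agents weakly prefer $A$ under the prior if and only if $t\le1$.

An \emph{outcome} is a measurable function $x$ that assigns a probability of $A$ to each signal profile. Its error probabilities are $a=E_\alpha[1-x]$ and $b=E_\beta[x]$. After normalization, the expected payoffs of the agents and of the principal are
\[
U(x)=1-a-tb,\qquad V(x)=1-a-Rtb .
\]
Always choosing $B$ gives everybody zero. Relative to knowing the state, the agents lose $a+tb$ and the principal loses $\Loss(x)=a+Rtb$.

The principal commits to a \emph{mechanism}. It consists of a message space for each agent and a measurable map from message profiles to probabilities of $A$. Sequential procedures are included, since a message can be a complete plan of action. There are no transfers. An agent's strategy maps his own signal to a lottery over messages.

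\section{Attainable outcomes}

\begin{definition}
A preferred equilibrium of a mechanism is a strategy profile that maximizes the agents' expected payoff. An outcome is attainable if it is induced by a preferred equilibrium of some mechanism.
\end{definition}

A preferred equilibrium is a Bayes--Nash equilibrium, because all agents have the same payoff. Every mechanism with finitely many messages has one.\footnote{The payoff is continuous in the state-contingent distributions of each agent's message, and these range over a compact set.} Our upper bounds therefore also apply to a principal who evaluates finite mechanisms by their worst equilibrium.

A \emph{joint deviation} is a lottery, independent of the state and the signals, over profiles of reporting strategies. Each agent's report may depend on the result of the lottery and on his own signal, but not on the other signals.

\begin{lemma}\label{la:direct}
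An outcome $x$ is attainable if and only if no joint deviation from truthful reporting raises the agents' payoff when $x$ is used as a direct mechanism.
\end{lemma}

\section{Delegation}

\emph{Delegation} is the outcome $x_J=\one\{S>\log t\}$. It maximizes $U$ over all outcomes, so it is attainable.

Suppose that the agents could pool their signals before taking part in the mechanism. They would then obtain its highest probability of $A$ when $S>\log t$, and its lowest when $S<\log t$. The outcome would be a mixture of delegation, always $A$, and always $B$. The principal prefers delegation to always $A$. Hence, if ties have probability zero, her value under deliberation is
\[
\max\{V(x_J),0\}.
\]
The question is whether she can get more by keeping the agents apart.

\section{Optimal mechanisms}

\begin{theorem}\label{th:normal}
Let the signals be normal with variance $1$, with mean $\delta/2$ in state $\alpha$ and $-\delta/2$ in state $\beta$, where $\delta>0$.
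\begin{enumerate}
\item[(i)] Suppose that $t\le1$. For every $n$ and every attainable outcome $x$ there is a $\rho\in[0,1]$ such that, for every bias $R$,
\[
U(x)=\rho\, U(x_J)\qquad\text{and}\qquad V(x)\le\rho\, V(x_J).
\]
Hence it is optimal either to delegate or always to choose $B$.
\item[(ii)] Suppose that $t>1$ and $n\delta^2\ge4(R-1+\log t)$. Then it is optimal to delegate.
\end{enumerate}
\end{theorem}

In case (i), every mechanism is weakly Pareto dominated by one that delegates with probability $\rho$ and otherwise acquits. The proof allows the agents to differ in precision and to make correlated errors. If the signal profile has law $N(\pm\mu/2,\Sigma)$ with $\mu\neq0$ and $\Sigma$ nonsingular, the theorem holds with $\mu^\top\Sigma^{-1}\mu$ in place of $n\delta^2$.

The condition on the prior disappears if the state is normal as well. Let $\omega$ be a real random variable and let $(\omega,s_1,\dots,s_n)$ be jointly normal, with any covariance matrix such that $X=E[\omega\mid s]$ is not constant. Normalize $X$ to be standard normal. Alternative $A$ pays $\omega-k_J$ to the agents and $\omega-k_P$ to the principal, where $k_P>k_J$. Alternative $B$ pays zero. Delegation now means choosing $A$ when $X>k_J$. We call this the \emph{linear model}. It includes noisy observations of a common state, as well as independent signals whose sum is the state.

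\begin{theorem}\label{th:linear}
In the linear model it is optimal either to delegate or always to choose $B$.
\end{theorem}

Both theorems rest on one family of joint deviations.

\begin{lemma}\label{la:shrink}
Suppose that $s=Xv+\xi$, where $X$ is a real random variable, $v\in\R^n$ is fixed, and $\xi$ is a centered normal vector that is independent of $(X,\omega)$. Given a direct mechanism $x$, put $y(z)=E[x(zv+\xi)]$. For every $\kappa\in(0,1]$ and $c\in\R$ there is a joint deviation under which the probability of $A$, given $(X,\omega)$, is $y(\kappa X+c)$.
\end{lemma}

The proofs of Theorems \ref{th:normal}(i) and \ref{th:linear} compare the agents with hypothetical committees that have higher thresholds of doubt. Suppose that the agents receive the share $\rho$ of the payoff they would get by pooling their signals and deciding themselves. By Lemma \ref{la:shrink}, no shrinking of $X$ gives them more. Expected payoffs are governed by a heat equation in which the threshold plays the role of space and the amount of shrinking plays the role of time. The agents' incentive constraints are a boundary condition for this equation. A maximum principle then shows that the mechanism gives no committee with a higher threshold more than the share $\rho$ of its own best payoff. Differentiating in the threshold gives the bound on the principal's payoff.

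\section{Large committees}

We return to two states and general signals. The function $M(\theta)=E_\beta[e^{\theta\ell}]$ is strictly convex on $[0,1]$ and equals $1$ at both endpoints. Its minimizer $\lambda\in(0,1)$ is the \emph{Chernoff parameter}. If the law of $\ell$ in state $\alpha$ is the law of $-\ell$ in state $\beta$, then $\lambda=1/2$. Large values arise when evidence of guilt can be much stronger than evidence of innocence.\footnote{If the signal is uniform on $[0,1]$ in state $\alpha$ and has density proportional to $e^{-100s}$ on $[0,1]$ in state $\beta$, then $\lambda\approx0.78$.}

Let $\Loss_n^*$ be the infimum of the principal's loss over attainable outcomes, and let $\Loss_n^J$ be her loss under delegation. Delegation is \emph{asymptotically optimal} if $\Loss_n^*/\Loss_n^J\to1$ as $n\to\infty$ with all other parameters fixed.

\begin{theorem}\label{th:large}
Suppose that the law of $\ell$ has a density, and let $t>0$.
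\begin{enumerate}
\item[(i)] Delegation is asymptotically optimal if
\begin{equation}\label{eq:cond}
(4\lambda-3)\sqrt R\le4\lambda-1 .
\end{equation}
This holds for every $R$ if $\lambda\le3/4$, and for every $\lambda$ if $R\le9$.
\item[(ii)] Suppose that $\ell$ is bounded and $\lambda>3/4$. Then $\limsup_n\Loss_n^*/\Loss_n^J<1$ for all sufficiently large $R$. The improvement is achieved by finite mechanisms, in all of their preferred equilibria.
\end{enumerate}
Thus, for bounded $\ell$, delegation is asymptotically optimal for every bias if and only if $\lambda\le3/4$.
\end{theorem}

A lawmaker who requires $90\%$ confidence and jurors who require $50\%$ correspond to $R=9$.

Part (i) uses only deviations by one or two agents. The number $3/4$ has the following origin. Suppose that the principal raises the standard of proof enough to avoid one unit of wrongful convictions. She can deter each agent from exaggerating by sometimes acquitting on strong evidence. But then two agents gain if one overstates his signal and the other understates his. To deter this, she must sometimes convict on weak evidence. Doing so in the cheapest way produces $4(1-\lambda)$ units of wrongful convictions. There is a net reduction only if $4(1-\lambda)<1$.

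The last result needs no density. It shows how much depends on equilibrium selection in the binary model of \citet{KW}.

\begin{theorem}\label{th:bounded}
\begin{enumerate}
\item[(i)] For all signal distributions there is a $c>0$ such that $\liminf_n\Loss_n^*/\Loss_n^J\ge c$ for every $t$ and every $R$.
\item[(ii)] Let the signals be binary, and let $\Loss_n^{IC}$ be the principal's smallest loss over all mechanisms and all their Bayes--Nash equilibria. There is a $C$, depending only on the signal distributions, such that $\limsup_n\Loss_n^{IC}/\Loss_n^J\le CR^{-\lambda}$.
\end{enumerate}
\end{theorem}

Our results do not determine the exact optimum for non-normal signals at a fixed $n$, or for normal signals when $t>1$ and the committee is smaller than in Theorem \ref{th:normal}(ii). For $\lambda>3/4$, we do not claim that \eqref{eq:cond} is the best bound on $R$.

\appendix
\section*{Appendix}

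The proofs use three technical results, Lemmas \ref{la:max}--\ref{la:tails}, which are stated and proved in Appendix \ref{apx:tech}. We write $\phi$ for the standard normal density.

\section{Proofs of Lemmas \ref{la:direct} and \ref{la:shrink}}

\begin{proof}[Proof of Lemma \ref{la:direct}]
Let a preferred equilibrium $\sigma$ induce $x$. If each agent first misreports his signal and then applies $\sigma_i$ to the report, the result is another strategy profile of the original mechanism. It yields at most $U(x)$. The same is true of any lottery over such profiles. Conversely, if no joint deviation is profitable, then truthful reporting is a preferred equilibrium of the direct mechanism $x$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{la:shrink}]
The lottery draws an independent copy $\xi'$ of $\xi$. Agent $i$ reports $\kappa s_i+cv_i+\sqrt{1-\kappa^2}\,\xi'_i$. The profile of reports is
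\[
(\kappa X+c)v+\big(\kappa\xi+\sqrt{1-\kappa^2}\,\xi'\big).
\]
The last term has the law of $\xi$ and is independent of $(X,\omega)$.
\end{proof}

\section{Proof of Theorem \ref{th:normal}}

Let $s\sim N(\pm\mu/2,\Sigma)$. Put $d=(\mu^\top\Sigma^{-1}\mu)^{1/2}$, $X=\mu^\top\Sigma^{-1}s/d$ and $v=\mu/d$. Then $X\sim N(\pm d/2,1)$, and the log-likelihood ratio of the profile is $dX$. The vector $s-Xv$ is centered, is uncorrelated with $X$ in each state, and has the same law in both states. So Lemma \ref{la:shrink} applies. If $x$ is attainable, then $E_\omega[x]=E_\omega[y(X)]$ and
\begin{equation}\label{eq:affine}
E_\alpha[y(\kappa X+c)]-tE_\beta[y(\kappa X+c)]\le U(x)\qquad\text{for all }\kappa\in(0,1],\ c\in\R .
\end{equation}

\subsection*{Part (i)}

For $T>0$ let $z_T=(\log T)/d$ and
\[
G(T)=P_\alpha(X>z_T)-TP_\beta(X>z_T).
\]
Then $G(t)=U(x_J)>0$ and $G'(t)=-E_\beta[x_J]$. Put $\rho=U(x)/G(t)\le1$. Since $t\le1$, constant reports give the agents a nonnegative payoff. Hence $\rho\ge0$.

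Fix $c\in\R$. Let $f(u)=\rho\one\{u>0\}-y(c+u)$, and define $H$ from $f$ as in Lemma \ref{la:max}. Let $k=z_T-d/2$. The variable $X-z_T$ has density $\phi(k)e^{-ku-u^2/2}$ in state $\alpha$, and density $\phi(k+d)e^{-(k+d)u-u^2/2}$ in state $\beta$. Since $T\phi(k+d)=\phi(k)$,
\begin{multline}\label{eq:identity}
\phi(k)\big[H(k,\kappa)-H(k+d,\kappa)\big]\\
=\rho G(T)-E_\alpha\big[y(c+\kappa(X-z_T))\big]+TE_\beta\big[y(c+\kappa(X-z_T))\big].
\end{multline}
For $T=t$, this is nonnegative for all $\kappa\in(0,1]$ by \eqref{eq:affine}. Apply Lemma \ref{la:max}(a) with $k_1=z_t-d/2$ and $k_2=z_t+d/2$. This is allowed because $k_1+k_2=2(\log t)/d\le0$. It follows that \eqref{eq:identity} is nonnegative for every $T\ge t$.

As $c$ was arbitrary, we may take $c=z_T$ and $\kappa=1$. We obtain
\[
E_\alpha[x]-TE_\beta[x]\le\rho G(T)\qquad\text{for all }T\ge t,
\]
with equality at $T=t$. Comparing right derivatives at $t$ gives $E_\beta[x]\ge\rho E_\beta[x_J]$. Therefore
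\[
V(x)=U(x)-(R-1)tE_\beta[x]\le\rho U(x_J)-(R-1)t\rho E_\beta[x_J]=\rho V(x_J).
\]

\subsection*{Part (ii)}

Let $K=d/2-z_t$. The hypothesis $d^2\ge4(R-1+\log t)$ implies that $4K\ge d$ and $dK\ge2(R-1)$. Put
\[
\hat y(u)=y(z_t+u),\qquad p(u)=e^{-du}\phi(u-K),\qquad w(u)=\phi(u-K)-p(u).
\]
Then $U(x)=\int w\hat y$ and $V(x)=\int(w-(R-1)p)\hat y$. By \eqref{eq:affine}, the smooth function
\[
(\kappa,c)\mapsto\int\kappa^{-1}w\big((u-c)/\kappa\big)\hat y(u)\,du
\]
is maximized over $(0,1]\times\R$ at $(1,0)$. Hence
\begin{equation}\label{eq:foc}
\int w'\hat y=0,\qquad \int(uw)'\hat y\le0 .
\end{equation}
Under delegation $\hat y=\one\{u>0\}$, and both integrals vanish because $w(0)=0$.

Let $g(z)=z/(e^z-1)$. Direct calculation gives
\[
w'=(K-u)w+d\cdot p,\qquad (uw)'=w\,[1+u(K-u)+g(d\cdot u)].
\]
Use the first identity to eliminate $p$ from $V(x)$, and add $-\frac{R-1}{dK}\int(uw)'\hat y\ge0$. By \eqref{eq:foc},
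\[
V(x)\le\int w\Psi\hat y,\qquad \Psi(u)=1+\frac{R-1}{dK}\big[(K-u)^2-1-g(d\cdot u)\big],
\]
with equality under delegation. Write $u^-=\max\{-u,0\}$. We have $g(d\cdot u)\le1+d\cdot u^-$ and $(K-u)^2\ge4Ku^-\ge d\cdot u^-$. So the bracket is at least $-2$, and $\Psi\ge0$. Since $w$ has the sign of $u$, the integral $\int w\Psi\hat y$ is maximized by $\hat y=\one\{u>0\}$. Thus $V(x)\le V(x_J)$. \qed

\section{Proof of Theorem \ref{th:linear}}

Center the signals and let $v=\operatorname{Cov}(s,X)$. The vector $s-Xv$ is uncorrelated with $X$ and with $\omega-X$, so Lemma \ref{la:shrink} applies. Lemma \ref{la:direct} holds with the same proof. Let $x$ be attainable, with payoffs $U(x)=E[(X-k_J)y(X)]$ and $V(x)=E[(X-k_P)y(X)]$. If $U(x)<0$, then $V(x)<0$ and there is nothing to prove. Otherwise put $G(k)=E[(X-k)^+]$ and $\rho=U(x)/G(k_J)\in[0,1]$.

For $f(u)=\rho\one\{u>0\}-y(c+u)$, the function $H$ of Lemma \ref{la:max} satisfies
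\[
-\phi(k)H_k(k,\kappa)=\rho G(k)-E\big[(X-k)\,y(c+\kappa(X-k))\big].
\]
This is nonnegative at $k=k_J$ by Lemmas \ref{la:direct} and \ref{la:shrink}. By Lemma \ref{la:max}(b), it is nonnegative for all $k\ge k_J$. Taking $c=k$ and $\kappa=1$ gives $E[(X-k)y(X)]\le\rho G(k)$, with equality at $k_J$. Comparing right derivatives gives $E[y(X)]\ge\rho\Pr(X>k_J)$. Hence
\[
V(x)=U(x)-(k_P-k_J)E[y(X)]\le\rho V(x_J)\le\max\{V(x_J),0\}.
\]
This proves the theorem. \qed

\section{Proof of Theorem \ref{th:large}}\label{apx:large}

From now on we identify each signal with its log-likelihood ratio, so that $dP_\alpha=e^s\,dP_\beta$. This is without loss. The law of a signal given its log-likelihood ratio does not depend on the state, so an agent can simulate a signal with any ratio that he wants to report. We may thus replace $x$ by its conditional expectation given the ratios.

Write $M=M(\lambda)<1$, and define the probability measure $Q$ by $dQ=e^{\lambda s}dP_\beta/M$. Under $Q$ the signal has mean zero and a finite variance $\sigma^2>0$. For bounded functions $F,G$ of the signal profile, put
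\[
\langle F,G\rangle=E_\alpha[(1-x)F]+tE_\beta[xG].
\]
Thus $\Loss(x)=\langle1,R\rangle\ge\langle1,1\rangle$. Suppose that the reports under a joint deviation have density $F$ with respect to $P_\alpha$ in state $\alpha$, and density $G$ with respect to $P_\beta$ in state $\beta$. If $x$ is attainable, then
\begin{equation}\label{eq:dev}
\langle F-1,G-1\rangle\ge0 .
\end{equation}
For a function $f$ of one signal, write $\bar f=\frac1n\sum_if(s_i)$. If $|f|\le1$, then
\begin{equation}\label{eq:ustat}
\frac1{n(n-1)}\sum_{i\ne j}f(s_i)f(s_j)\ge\bar f^{\,2}-\frac1{n-1}.
\end{equation}

\subsection*{Part (i)}

\textit{Step 1: Three deviations.} Let $p$ be the density of the signal in state $\beta$. Fix a small $\varepsilon>0$ and put $J(s)=\min\{p(s),p(s+\varepsilon)\}$. An agent \emph{overstates} if, given $s$, he reports $s+\varepsilon$ with probability $J(s)/p(s)$. He \emph{understates} if he reports $s-\varepsilon$ with probability $J(s-\varepsilon)/p(s)$. In both cases he otherwise reports $s$. Define
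\[
\zeta(s)=\frac{e^{-\varepsilon}J(s-\varepsilon)-J(s)}{p(s)},\qquad z(s)=\frac{J(s-\varepsilon)-J(s)}{p(s)} .
\]
Both functions take values in $[-1,1]$. Relative to the truth, an overstated report has density $1+\zeta$ in state $\alpha$ and $1+z$ in state $\beta$. For an understated report the densities are $1-e^\varepsilon\zeta$ and $1-z$.

Let $Y=\bar\zeta/\varepsilon$ and $Z=\bar z/\varepsilon$. Apply \eqref{eq:dev} when one random agent overstates, and when one random agent understates:
\begin{equation}\label{eq:single}
\langle Y,Z\rangle\ge0,\qquad\langle e^\varepsilon Y,Z\rangle\le0 .
\end{equation}
Next draw a random ordered pair of agents, and let the first overstate and the second understate. By \eqref{eq:dev} and \eqref{eq:ustat},
\begin{equation}\label{eq:pair}
\Big\langle e^\varepsilon Y^2+\frac{e^\varepsilon-1}{\varepsilon}Y,\ Z^2\Big\rangle\le\frac{e^\varepsilon}{\varepsilon^2(n-1)}\Loss(x).
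\end{equation}
The means of $Y$ and $Z$ under $Q$ are
\[
Y_\varepsilon=\pi_\varepsilon\frac{e^{(\lambda-1)\varepsilon}-1}{\varepsilon},\qquad
Z_\varepsilon=\pi_\varepsilon\frac{e^{\lambda\varepsilon}-1}{\varepsilon},\qquad
\text{where }\pi_\varepsilon=\frac1M\int J(s)e^{\lambda s}ds .
\]
Continuity of translation in $L^1$, applied to the density of $Q$, gives $\pi_\varepsilon\to1$ as $\varepsilon\to0$. So $Y_\varepsilon\to\lambda-1$ and $Z_\varepsilon\to\lambda$.

\medskip
\noindent\textit{Step 2: A lower bound for every attainable outcome.} Put
\[
m=\frac{\sqrt R}{\sqrt R-1},\qquad
\gamma=\frac{R-1}{m-\lambda}=\frac{(\sqrt R-1)^2(\sqrt R+1)}{(1-\lambda)\sqrt R+\lambda}.
\]
Condition \eqref{eq:cond} says that $\gamma\le4(\sqrt R-1)^2$. Hence $\gamma(m-1)^2\le4$ and $\gamma m^2\le4R$. For small $\varepsilon$ we have $1<(e^\varepsilon-1)/\varepsilon<m$, and so both quadratics
\[
F_\alpha(Y)=1+\gamma\Big[e^\varepsilon Y^2+\Big(\frac{e^\varepsilon-1}{\varepsilon}-m\Big)Y\Big],\qquad
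F_\beta(Z)=R+\gamma\,[Z^2-mZ]
\]
are nonnegative on $\R$. Let $N_n$ and $e_n$ be as in Lemma \ref{la:conc}. By \eqref{eq:pair} and the first inequality in \eqref{eq:single},
\[
\Big(1+\frac{\gamma e^\varepsilon}{\varepsilon^2(n-1)}\Big)\Loss(x)\ge\langle F_\alpha(Y),F_\beta(Z)\rangle\ge\int\min\{F_\alpha(Y),F_\beta(Z)\}\,dN_n .
\]
The last integral does not depend on $x$. By Lemma \ref{la:conc}, its ratio to $e_n$ converges to $\min\{F_\alpha(Y_\varepsilon),F_\beta(Z_\varepsilon)\}$. As $\varepsilon\to0$, both entries tend to $\lambda+R(1-\lambda)$. Therefore
\[
\liminf_n\Loss_n^*/e_n\ge\lambda+R(1-\lambda).
\]

\noindent\textit{Step 3: Delegation meets the bound.} Let $a_J,b_J$ be the error probabilities of delegation, so that $e_n=a_J+tb_J$. For $x=x_J$, the measures $(1-x)\,dP_\alpha$ and $tx\,dP_\beta$ add up to $N_n$. So the second inequality in \eqref{eq:single} and Lemma \ref{la:conc} give
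\[
e^\varepsilon Y_\varepsilon a_J+Z_\varepsilon tb_J\le o(e_n).
\]
Letting $n\to\infty$ and then $\varepsilon\to0$ yields $\limsup_n tb_J/e_n\le1-\lambda$. Since $\Loss_n^J=e_n+(R-1)tb_J$, we get $\limsup_n\Loss_n^J/e_n\le\lambda+R(1-\lambda)$. As $\Loss_n^*\le\Loss_n^J$, this proves part (i).

\subsection*{Part (ii)}

Let $[l,r]$ be the smallest closed interval that contains the support of the signal, and let $I=[2l-r,2r-l]$. The laws $P_\alpha,P_\beta,Q$ have bounded densities with respect to each other. Write $\|\cdot\|$ for the norm of $L^2(Q)$. We will use the following observation twice.
\begin{quote}
$(*)$ The distance from the map $s\mapsto\gamma s+c$ to the set of $[l,r]$-valued maps is continuous in $(\gamma,c)$. For $\gamma\ge1$ it vanishes only at $(\gamma,c)=(1,0)$.
\end{quote}

\noindent\textit{Step 1: The mechanism.} Since $\lambda>3/4$, we can choose $m$ with $4(1-\lambda)<m<1$. We define eight functions $h_j$, each attached to a state $\omega_j$, such that $E_{\omega_j}[h_j(s)]=1$. Let $\omega_2=\omega_3=\beta$, and let $\omega_j=\alpha$ for all other $j$. Put
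\[
h_1(s)=\frac{e^{(\lambda-1)s}}M,\qquad h_2(s)=\frac{e^{\lambda s}}M,\qquad h_3(s)=\frac{e^{s/2}}{M(1/2)} .
\]
The other five are determined by their means and by
\[
Kh_4'=h_1-\tfrac m2e^{-s}h_3,\qquad Kh_5'=-Kh_6'=h_1,\qquad Kh_7'=-Kh_8'=sh_1 .
\]
They converge to $1$ uniformly on $I$ as $K\to\infty$. Fix $K$ so large that, for all $j\ge4$, we have $1/2<h_j<1/M$ on $I$ and $E_\alpha[sh_j]>0$, and also
\[
\kappa_0:=\frac m4-(1-\lambda)-\frac{(1-m/2)^2}{K}>0 .
\]
For a small $\eta>0$ put $\varepsilon=e^{(1-\lambda)\eta}-e^{-\lambda\eta}$, and define the weights
\[
w_1=\frac{e^{(1-\lambda)\eta}}{1-\lambda},\quad w_2=\frac{e^{-\lambda\eta}}\lambda,\quad w_3=m\varepsilon,\quad w_4=K\varepsilon,\quad w_5=\dots=w_8=\varepsilon^2 .
\]
Let $W=\sum_jw_j$. For small $\eta$,
\begin{equation}\label{eq:gain}
w_2+w_3=\frac1\lambda-(1-m)\eta+O(\eta^2)<\frac1\lambda .
\end{equation}
Put $\tau=\log t+\eta$ and $u_n=t^{1-\lambda}M^n/(\sigma\sqrt{2\pi n})$.

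Each agent reports a point $\tilde s_i$ of a finite grid in $[l,r]$ with mesh at most $n^{-2}$. Let $\tilde S=\sum_i\tilde s_i$. The provisional decision is $A$ if $\tilde S>\tau$, and $B$ otherwise. It is then reversed with probability
\[
\frac{u_nw_3}t\prod_ih_3(\tilde s_i)\quad\text{if }\tilde S\le\tau,\qquad\qquad
u_n\sum_{j\ge4}w_j\prod_ih_j(\tilde s_i)\quad\text{if }\tilde S>\tau .
\]
Both probabilities are exponentially small in $n$, uniformly in the reports. This is because $M<M(1/2)$, and $M\max_Ih_j<1$ for $j\ge4$. So the mechanism is well defined for large $n$.

\medskip
\noindent\textit{Step 2: An inequality for one agent.} For $g:[l,r]\to I$ let $L_j(g)=\log E_{\omega_j}[h_j(g(s))]$. We claim that for small $\eta$ there is a $c_1>0$ such that
\begin{equation}\label{eq:logIC}
\sum_jw_jL_j(g)\ge c_1\|g-\id\|^2\qquad\text{for all }g:[l,r]\to[l,r].
\end{equation}
The left side equals $e^{-\lambda\eta}\Lambda_0+\varepsilon\Lambda_1+\varepsilon^2\Lambda_2$, where
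\[
\Lambda_0=\frac{L_1}{1-\lambda}+\frac{L_2}\lambda,\qquad
\Lambda_1=\frac{L_1}{1-\lambda}+mL_3+KL_4,\qquad
\Lambda_2=\sum_{j\ge5}L_j .
\]
Write $g=\id+c+v$, where $c$ is a constant and $E_Q[v]=0$. The maps $\id+c$ and $g$ take values in $I$. In this step, $C$ and $c_0$ denote positive constants that do not depend on $g$ or $\eta$. Since $v$ is uniformly bounded and has mean zero,
\[
\Lambda_0(g)=\frac{\log E_Q[e^{(\lambda-1)v}]}{1-\lambda}+\frac{\log E_Q[e^{\lambda v}]}{\lambda}\ge c_0\|v\|^2 .
\]
Each $L_j$ vanishes at $\id$, and its derivative there in direction $f$ is $E_{\omega_j}[h_j'f]$. At any $I$-valued map, its second derivative in directions $f_1,f_2$ is at most $C\|f_1\|\|f_2\|$ in absolute value. By the definitions of $h_4,\dots,h_8$, the derivatives of $\Lambda_1$ and $\Lambda_2$ vanish at $\id$. Hence
\[
\Lambda_2(g)\ge-C(c^2+\|v\|^2),\qquad \Lambda_1(g)\ge\Lambda_1(\id+c)-C|c|\|v\|-C\|v\|^2 .
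\]
We have $L_1(\id+c)=(\lambda-1)c$, $L_3(\id+c)=c/2$ and
\[
L_4(\id+c)=\log\Big(1+\frac1K\int_0^c\big(e^{(\lambda-1)z}-\tfrac m2e^{-z/2}\big)dz\Big).
\]
Thus $\Lambda_1(\id+c)=\kappa_0c^2/2+O(|c|^3)$. For small $|c|$ it follows that
\[
\Lambda_1(g)\ge\kappa_0c^2/4-C\|v\|^2 .
\]
For the remaining values of $c$, the norm $\|v\|$ is bounded away from zero by $(*)$. Since $\Lambda_1$ is bounded, the same inequality then holds with a larger $C$. Adding the three bounds gives \eqref{eq:logIC} for small $\eta$. Fix an $\eta$ for which \eqref{eq:gain} and \eqref{eq:logIC} hold.

\medskip
\noindent\textit{Step 3: Errors under nearly truthful profiles.} Take a pure strategy profile $(g_1,\dots,g_n)$ for each $n$. Define $\Delta,\mu_0,\mu_1,\Xi$ as in Lemma \ref{la:tails}, and put $\Pi_j=\exp\sum_iL_j(g_i)$. We claim that if $\Delta=o(n)$, then
\begin{equation}\label{eq:errors}
\frac a{u_n}=e^{o(1)+O(\Xi)}\Big(w_1\Pi_1+\sum_{j\ge4}w_j\Pi_j\Big),\qquad
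\frac{tb}{u_n}=e^{o(1)+O(\Xi)}\big(w_2\Pi_2+w_3\Pi_3\big).
\end{equation}
The terms $j=1,2$ come from wrong provisional decisions. Their probabilities are given by Lemma \ref{la:tails}, and only a vanishing fraction of them is reversed. For $j\ge3$, wrong reversals contribute $u_nw_j\Pi_j$ times the probability that the provisional decision is correct in state $\omega_j$. This probability is computed under the law that is proportional to $\prod_ih_j(g_i(s_i))\,dP_{\omega_j}$. Under this law the reports are independent and bounded, and $\tilde S/n\to E_{\omega_j}[sh_j]$ in probability. The limit is positive for $j\ge4$. For $j=3$ it is $M'(1/2)/M(1/2)<0$. So the probability tends to one, which proves \eqref{eq:errors}.

If every agent rounds his signal to the grid, then $\Xi\to0$ and all $\Pi_j\to1$. Hence every preferred equilibrium satisfies
\begin{equation}\label{eq:upper}
a+tb\le(W+o(1))u_n .
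\end{equation}
A mixed preferred equilibrium is a lottery over pure ones. It therefore suffices to consider an arbitrary sequence of pure preferred equilibria.

\medskip
\noindent\textit{Step 4: Preferred equilibria have $\Delta=o(n)$.} By \eqref{eq:upper}, $P_\alpha(\tilde S\le\tau)$ and $P_\beta(\tilde S>\tau)$ are $O(M^n)$. Changing measure to independent $Q$-distributed signals gives
\[
Q(\tilde S\le\tau,\ S\ge n^{1/4})=O(e^{-(1-\lambda)n^{1/4}}),\qquad
Q(\tilde S>\tau,\ S\le-n^{1/4})=O(e^{-\lambda n^{1/4}}).
\]
Also $Q(|S|<n^{1/4})\to0$. So the events $\{\tilde S>\tau\}$ and $\{S>0\}$ agree with $Q$-probability tending to one. In particular $Q(\tilde S>\tau)\to1/2$, and Chebyshev's inequality gives $E_Q[\tilde S]=O(\sqrt n)$.

Every subsequence has a further subsequence along which $(S,\tilde S)/\sqrt n$ converges under $Q$, together with its first two moments, to a normal vector. If the second coordinate of this vector has positive variance, the two coordinates almost surely have the same sign. The second is then $\gamma$ times the first for some $\gamma>0$. Otherwise put $\gamma=0$. In both cases $\Var_Q(\tilde S-\gamma S)=o(n)$. With $c_i=E_Q[g_i]\in[l,r]$, we can thus write
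\[
g_i(s)=\gamma s+c_i+v_i(s),\qquad \sum_i\|v_i\|^2=o(n),\qquad \sum_ic_i=o(n).
\]

We show that $\gamma\ge1$. Draw the signals independently from $d\nu=h_3\,dP_\beta$, and let $-\vartheta<0$ be the mean of $\nu$. On an event $\mathcal E_n$ with $\nu$-probability tending to one, $S=-\vartheta n+o(n)$ and $\tilde S=-\gamma\vartheta n+o(n)$. For large $n$, the mechanism always chooses $A$ with probability at least $\min\{1/2,\ u_nw_3t^{-1}\prod_ih_3(\tilde s_i)\}$. On $\mathcal E_n$ the second entry is the smaller one. Therefore
\[
tb\ge u_nw_3\,E_\nu\big[e^{(\tilde S-S)/2}\one_{\mathcal E_n}\big]\ge u_ne^{(1-\gamma)\vartheta n/2-o(n)} .
\]
By \eqref{eq:upper}, $\gamma\ge1$. Now $(*)$ and $\sum_i\|v_i\|^2=o(n)$ imply that $\gamma=1$ and $\sum_ic_i^2=o(n)$. Hence $\Delta=o(n)$.

\medskip
\noindent\textit{Step 5: Conclusion.} The wrong reversals computed in Step 3, together with \eqref{eq:upper}, show that $\Pi_j=O(1)$ for $j\ge5$. The logarithms of these four numbers are $\pm\mu_0/K+O(\Delta)$ and $\pm\mu_1/K+O(\Delta)$. So $|\mu_0|+|\mu_1|=O(1+\Delta)$, and $\Xi=O((1+\Delta)^2/n)=o(1+\Delta)$.

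By \eqref{eq:logIC}, $\sum_jw_j\log\Pi_j\ge c_1\Delta$. Combining \eqref{eq:upper}, \eqref{eq:errors} and Jensen's inequality gives
\[
W+o(1)\ge e^{-o(1+\Delta)}\sum_jw_j\Pi_j\ge We^{c_1\Delta/W-o(1+\Delta)} .
\]
Hence $\Delta\to0$, $\Xi\to0$ and $\sum_jw_j(\Pi_j-1-\log\Pi_j)\le o(1)$. Every summand is nonnegative, so all $\Pi_j\to1$. By \eqref{eq:errors}, the principal's loss divided by $u_n$ converges to
\[
w_1+\sum_{j\ge4}w_j+R(w_2+w_3).
\]
Lemma \ref{la:tails} with $g_i=\id$ and $\tau=\log t$ gives $\Loss_n^J/u_n\to1/(1-\lambda)+R/\lambda$. By \eqref{eq:gain}, the first limit is smaller than the second for all large $R$. \qed

\section{Proof of Theorem \ref{th:bounded}}

We use the notation introduced at the beginning of Appendix \ref{apx:large}, which does not require a density.

\subsection*{Part (i)}

Choose bounded intervals $I_-\subset(-\infty,0)$ and $I_+\subset(0,\infty)$ of positive probability. Let $\pi=\min\{P_\alpha(I_-),P_\alpha(I_+)\}$ and
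\[
f=\frac{\pi\one_{I_+}}{P_\alpha(I_+)}-\frac{\pi\one_{I_-}}{P_\alpha(I_-)} .
\]
Then $|f|\le1$ and $E_Q[f]=E_\alpha[fe^{(\lambda-1)s}]/M<0$.

Consider the strategy that replaces a signal in $I_-$, with probability $\pi/P_\alpha(I_-)$, by a draw from $P_\alpha(\cdot\mid I_+)$. Consider also the strategy in which $I_-$ and $I_+$ change roles. In state $\alpha$ the reports have densities $1+f$ and $1-f$ relative to the truth. In state $\beta$ their densities are at most a constant $C$, because the intervals are bounded. Assign the two strategies to a random ordered pair of agents. By \eqref{eq:dev} and \eqref{eq:ustat}, every attainable outcome satisfies
\[
E_\alpha[(1-x)\bar f^{\,2}]\le C^2tb+\frac a{n-1}.
\]
For $n-1\ge R$, Lemma \ref{la:conc} now gives
\[
\big(E_Q[f]^2-o(1)\big)e_n\le\int\bar f^{\,2}\,dN_n\le E_\alpha[(1-x)\bar f^{\,2}]+tb\le\frac{C^2+1}R\,\Loss(x).
\]
Since $\Loss_n^J\le Re_n$, the claim holds with $c=E_Q[f]^2/(C^2+1)$.

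\subsection*{Part (ii)}

Call the two signals high and low. Let $p_\beta<p_Q<p_\alpha$ be the probabilities of a high signal under $P_\beta,Q,P_\alpha$. Let $\pi_\beta(k),\pi_Q(k),\pi_\alpha(k)$ be the probabilities of $k$ high signals among $n$. The ratio $L(k)=\pi_\alpha(k)/\pi_\beta(k)$ grows by a fixed factor $\gamma>1$ at each step. Let $k_J$ and $k_P$ be the first counts at which it exceeds $t$ and $Rt$. Both are $p_Qn+O(1)$. By enlarging $C$ we may assume that $R\ge\gamma$, so that $k_P>k_J$. Below, $n$ is large and $C$ denotes constants that depend only on the signal distributions.

Suppose that a report is pivotal when $k$ other signals are high. The resulting gains from $A$ to a low type and to a high type are proportional to
\[
G_0(k)=\frac{n-k}n\,[\pi_\alpha(k)-t\pi_\beta(k)],\qquad
G_1(k)=\frac{k+1}n\,[\pi_\alpha(k+1)-t\pi_\beta(k+1)].
\]
As in \citet{KW}, the ratio $G_1(k)/G_0(k)$ is proportional to $(L(k+1)-t)/(L(k)-t)$, which decreases for $k\ge k_J$.

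Fix $q\in(p_\alpha,1)$ so close to $p_\alpha$ that $\bar k=\lfloor qn\rfloor$ satisfies $\pi_\alpha(k_P)/\pi_\alpha(\bar k)\to0$. Put $\epsilon=G_0(k_P-1)/G_0(\bar k)$. Then $0<\epsilon\le C\pi_\alpha(k_P)/\pi_\alpha(\bar k)\to0$. Choose $A$ with probability $0$ if fewer than $k_P$ reports are high, with probability $1-\epsilon$ if more than $\bar k$ are high, and with probability $1$ otherwise. Reporting a high signal gains the low type $G_0(k_P-1)-\epsilon G_0(\bar k)=0$. It gains the high type $G_1(k_P-1)-\epsilon G_1(\bar k)\ge0$. So truthful reporting is an equilibrium.

The three binomial tails in the principal's loss decay geometrically. Hence
\[
\Loss_n^{IC}\le C\big[\pi_\alpha(k_P)+\epsilon\pi_\alpha(\bar k)+Rt\pi_\beta(k_P)\big]\le C\pi_\alpha(k_P).
\]
We have $\pi_\alpha(k)=M^n\pi_Q(k)L(k)^{1-\lambda}$ and $\pi_Q(k_P)/\pi_Q(k_J)\to1$. So $\pi_\alpha(k_P)\le CR^{1-\lambda}\pi_\alpha(k_J)$. Finally, $\Loss_n^J\ge Rt\pi_\beta(k_J)\ge R\pi_\alpha(k_J)/\gamma$. \qed

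\section{Technical Results}\label{apx:tech}

\begin{lemma}[Maximum principle]\label{la:max}
Let $f:\R\to\R$ be bounded and measurable, with $f\le0$ on $(-\infty,0)$. Define
\[
H(k,\kappa)=\int_\R e^{-ku-u^2/2}f(\kappa u)\,du .
\]
\begin{enumerate}
\item[(a)] Let $k_1<k_2$ and $k_1+k_2\le0$. Suppose that $H(k_1,\kappa)\ge H(k_2,\kappa)$ for all $\kappa\in(0,1]$. Then $H(k,\kappa)\ge H(k',\kappa)$ for all $\kappa\in(0,1]$ and all $(k,k')$ in
\[
\Gamma=\{(k,k'):k_1\le k\le k',\ k+k'\ge k_1+k_2\}.
\]
\item[(b)] Let $k_1\in\R$. Suppose that $H_k(k_1,\kappa)\le0$ for all $\kappa\in(0,1]$. Then $H_k(k,\kappa)\le0$ for all $k\ge k_1$ and $\kappa\in(0,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The substitution $z=\kappa u$ moves $\kappa$ from $f$ into the kernel. It shows that $H$ is smooth on $\R\times(0,\infty)$ and that
\begin{equation}\label{eq:heat}
\kappa H_\kappa=\int(u^2+ku-1)e^{-ku-u^2/2}f(\kappa u)\,du=H_{kk}-kH_k-H .
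\end{equation}

(a) Let $D(k,k',\kappa)=H(k,\kappa)-H(k',\kappa)$. If $k\le k'$, the negative half-line makes a nonnegative contribution to $D$. Hence
\[
D(k,k',\kappa)\ge-\|f\|_\infty\int_0^\infty e^{-ku-u^2/2}du .
\]
The right side is bounded on $\Gamma$ and tends to zero as $k\to\infty$. Suppose that $D$ is negative somewhere on $\Gamma\times(0,1]$. Then so is
\[
F=D+\varepsilon\,(1/\kappa+k'-k)
\]
for some $\varepsilon>0$. On a sublevel set of $F$ at a negative level, $k$, $k'-k$ and $1/\kappa$ are bounded. So $F$ attains a negative minimum at some point $(k,k',\kappa)$.

At this point $k<k'$, since otherwise $F>0$. Also $k>k_1$. Indeed, if $k=k_1$, then $k'\ge k_2$ and $(k_2,k')\in\Gamma$, and
\[
F(k_1,k',\kappa)-F(k_2,k',\kappa)=D(k_1,k_2,\kappa)+\varepsilon(k_2-k_1)>0
\]
contradicts minimality.

Three small moves therefore stay in $\Gamma\times(0,1]$.
\begin{itemize}
\item We can move to $(k-h,k'+h)$ for $h$ of either sign. Since $F_{kk'}=0$, this gives $F_{kk}+F_{k'k'}\ge0$.
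\item We can move to $(1-h)(k,k')$ for $h>0$, because $k_1+k_2\le0$. This gives $-kF_k-k'F_{k'}\ge0$.
\item We can lower $\kappa$. This gives $-\kappa F_\kappa\ge0$.
\end{itemize}
Adding the three inequalities and using \eqref{eq:heat} yields
\[
0\le D+\varepsilon/\kappa-\varepsilon(k'-k)\le F<0,
\]
a contradiction.

(b) Let $N=-H_k=\int ue^{-ku-u^2/2}f(\kappa u)\,du$. Differentiating \eqref{eq:heat} gives $\kappa N_\kappa=N_{kk}-kN_k-2N$. As before, $N\ge-\|f\|_\infty\int_0^\infty ue^{-ku-u^2/2}du$. Suppose that $N$ is negative somewhere on $[k_1,\infty)\times(0,1]$. Then, for some $\varepsilon>0$, the function $F=N+\varepsilon/\kappa$ attains a negative minimum on this set. By hypothesis, $k>k_1$ at the minimum. There $F_k=0$, $F_{kk}\ge0$ and $-\kappa F_\kappa\ge0$. Hence $0\le2N+\varepsilon/\kappa\le2F<0$, a contradiction.
\end{proof}

\begin{lemma}\label{la:conc}
Let $N_n$ be the measure on signal profiles given by $dN_n=\min\{e^S,t\}\,dP_\beta$, and let $e_n$ be its total mass. For every bounded function $f$ of one signal, $\bar f$ converges to $E_Q[f]$ in probability under $N_n/e_n$.
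\end{lemma}

\begin{proof}
Relative to independent $Q$-distributed signals, $N_n$ has density
\[
M^n\min\{e^{(1-\lambda)S},te^{-\lambda S}\}\le t^{1-\lambda}M^n .
\]
Since $Q(|S|\le n^{2/3})\to1$, we have $e_n\ge M^ne^{-o(n)}$. By Hoeffding's inequality, $Q(|\bar f-E_Q[f]|>\varepsilon)$ decays exponentially for every $\varepsilon>0$. The claim follows.
\end{proof}

The last lemma adapts the estimate of \citet{BR} to nearly truthful reports.

\begin{lemma}\label{la:tails}
Let the signal have a density and take values in $[l,r]$. For each $n$ let $g_1,\dots,g_n:[l,r]\to[l,r]$, and put $\tilde S=\sum_ig_i(s_i)$,
\[
\Delta=\sum_i\|g_i-\id\|^2,\qquad \mu_0=\sum_iE_Q[g_i(s)-s],\qquad \mu_1=\sum_iE_Q[s(g_i(s)-s)],
\]
and $\Xi=(|\mu_0|+|\mu_1|+\Delta)^2/n$. If $\Delta=o(n)$, then for every fixed $\tau$,
\[
P_\beta(\tilde S>\tau)=e^{o(1)+O(\Xi)}\frac{E_\beta[e^{\lambda(\tilde S-\tau)}]}{\lambda\sigma\sqrt{2\pi n}},\qquad
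P_\alpha(\tilde S\le\tau)=e^{o(1)+O(\Xi)}\frac{E_\alpha[e^{(\lambda-1)(\tilde S-\tau)}]}{(1-\lambda)\sigma\sqrt{2\pi n}} .
\]
\end{lemma}

\begin{proof}
Let $\psi_n(\theta)=\log E_\beta[e^{\theta\tilde S}]$. Since $\Delta=o(n)$, the function $\psi_n/n$ converges to $\log M(\theta)$ uniformly on $[0,1]$, together with its first two derivatives. So its minimizer $\lambda_n$ tends to $\lambda$, and
\[
0\le\psi_n(\lambda)-\psi_n(\lambda_n)=O(\psi_n'(\lambda)^2/n).
\]
Expanding each summand of $\psi_n'(\lambda)$ around $g_i=\id$ gives $\psi_n'(\lambda)=\mu_0+\lambda\mu_1+O(\Delta)$. Thus $\psi_n(\lambda_n)=\psi_n(\lambda)+O(\Xi)$.

Let $\hat P$ have density $e^{\lambda_n\tilde S-\psi_n(\lambda_n)}$ with respect to $P_\beta$. Then
\begin{equation}\label{eq:tilt}
P_\beta(\tilde S>\tau)=e^{\psi_n(\lambda_n)}\hat E\big[e^{-\lambda_n\tilde S}\one\{\tilde S>\tau\}\big].
\end{equation}
Under $\hat P$, the sum $\tilde S$ has independent bounded summands, mean zero and variance $(\sigma^2+o(1))n$. Its characteristic function $\chi_n$ therefore satisfies $\chi_n(z/\sqrt n)\to e^{-\sigma^2z^2/2}$. At least half of the agents have $\|g_i-\id\|^2\le2\Delta/n\to0$. The laws of their reports converge, uniformly over these agents, to the non-lattice law $Q$, and all are supported in $[l,r]$. Hence on each bounded interval $|\chi_n(z)|\le e^{-cnz^2}$ for some $c>0$ and all large $n$.

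Let $F$ be continuous and integrable, with a compactly supported Fourier transform. By Fourier inversion and dominated convergence, $\sigma\sqrt{2\pi n}\,\hat E[F(\tilde S)]\to\int F$. Moreover, $\sqrt n\,\hat E[F(\tilde S-z)]$ is bounded uniformly in $z$ and $n$. The indicator of a bounded interval $I'$ lies between two such functions whose integrals are arbitrarily close. So $\sigma\sqrt{2\pi n}\,\hat P(\tilde S\in I')$ converges to the length of $I'$, and is uniformly bounded over unit intervals. The expectation in \eqref{eq:tilt} is therefore asymptotic to $e^{-\lambda\tau}/(\lambda\sigma\sqrt{2\pi n})$. This proves the first formula.

The second follows in the same way from $\psi_n(\theta)=\log E_\alpha[e^{(\theta-1)\tilde S}]$, for which $\psi_n'(\lambda)=\mu_0-(1-\lambda)\mu_1+O(\Delta)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Ali and Bohren(2019)]{AB}
Ali, S.~N. and J.~A. Bohren (2019). Should straw polls be banned? \emph{Games and Economic Behavior} 118, 284--294.

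\bibitem[Andrews and Clutterbuck(2009)]{AC}
Andrews, B. and J. Clutterbuck (2009). Lipschitz bounds for solutions of quasilinear parabolic equations in one space variable. \emph{Journal of Differential Equations} 246, 4268--4283.

\bibitem[Austen-Smith and Banks(1996)]{ASB}
Austen-Smith, D. and J.~S. Banks (1996). Information aggregation, rationality, and the Condorcet jury theorem. \emph{American Political Science Review} 90, 34--45.

\bibitem[Bahadur and Ranga Rao(1960)]{BR}
Bahadur, R.~R. and R. Ranga Rao (1960). On deviations of the sample mean. \emph{Annals of Mathematical Statistics} 31, 1015--1027.

\bibitem[Best et~al.(2025)]{BQSS}
Best, J., D. Quigley, M. Saeedi and A. Shourideh (2025). Divide and confer: Aggregating information without verification. arXiv:2507.17609.

\bibitem[Chernoff(1952)]{Che}
Chernoff, H. (1952). A measure of asymptotic efficiency for tests of a hypothesis based on the sum of observations. \emph{Annals of Mathematical Statistics} 23, 493--507.

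\bibitem[Duggan and Martinelli(2001)]{DM}
Duggan, J. and C. Martinelli (2001). A Bayesian model of voting in juries. \emph{Games and Economic Behavior} 37, 259--294.

\bibitem[Feddersen and Pesendorfer(1998)]{FP}
Feddersen, T. and W. Pesendorfer (1998). Convicting the innocent: The inferiority of unanimous jury verdicts under strategic voting. \emph{American Political Science Review} 92, 23--35.

\bibitem[Gerardi and Yariv(2007)]{GY}
Gerardi, D. and L. Yariv (2007). Deliberative voting. \emph{Journal of Economic Theory} 134, 317--338.

\bibitem[Han et~al.(2023)]{HSTX}
Han, Q., G. Schoenebeck, B. Tao and L. Xia (2023). The wisdom of strategic voting. arXiv:2305.11021.

\bibitem[Kattwinkel and Winter(2024)]{KW}
Kattwinkel, D. and A. Winter (2024). Optimal decision mechanisms for committees: Acquitting the guilty. arXiv:2407.07293.

\bibitem[Lindvall and Rogers(1986)]{LR}
Lindvall, T. and L.~C.~G. Rogers (1986). Coupling of multidimensional diffusions by reflection. \emph{Annals of Probability} 14, 860--872.

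\bibitem[McLennan(1998)]{McL}
McLennan, A. (1998). Consequences of the Condorcet jury theorem for beneficial information aggregation by rational agents. \emph{American Political Science Review} 92, 413--418.

\bibitem[Wolinsky(2002)]{Wol}
Wolinsky, A. (2002). Eliciting information from multiple experts. \emph{Games and Economic Behavior} 41, 141--160.

\end{thebibliography}

\end{document}
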